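\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Card}{Card}
\title{Lazard sets and comma-free codes\\ of odd and even length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Perrin and Reutenauer proved that Eastman's optimal comma-free codes of odd
length come from a Lazard set. We extend this in two directions. We determine
all Lazard sets in which no word of odd length straddles a product of two such
words. Each of them gives an optimal comma-free code in every odd length. For
every even $n$, we build a Lazard set on $k$ letters whose words of length $n$
become comma-free once at most $62k^n/n^2$ of them are removed. Hence the
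largest size of a comma-free code is asymptotic to $k^n/n$ as $n\to\infty$, in
even as well as odd lengths, uniformly in $k$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W_n(k)$ be the largest size of a comma-free code of length $n$ on $k$
letters, and let $\ell_n(k)$ be the number of conjugacy classes of primitive
words of length $n$. Golomb, Gordon and Welch~\cite{GGW} observed that
$W_n(k)\le \ell_n(k)\le k^n/n$ and conjectured that $W_n(k)=\ell_n(k)$ for odd
$n$. Eastman~\cite{Eastman} proved the conjecture, and Scholtz~\cite{Scholtz}
found a second construction.

A Lazard set $Z$ contains one word from each primitive conjugacy class. Its
words of length $n$ therefore form an optimal code whenever they form a
comma-free code. Scholtz's codes arise in this way~\cite{BPR,Reutenauer}, and
the main theorem of Perrin and Reutenauer~\cite{PR} says that Eastman's codes
do too. The property is a special one: the Lyndon words and the Nyldon words
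are Lazard sets, but they are comma-free only in a few short
lengths~\cite{CPS}.

Much less is known in even length. The bound $\ell_n(k)$ is not attained when
$k$ is large in terms of $n$~\cite{GGW,Jiggs,TGG}. The general lower bounds
known to us have order $k^n/(en)$ and so miss the upper bound by a constant
factor; see~\cite{GGW,Gilbert} and the survey~\cite{Lev04}.

Our first aim is to replace the two known examples by a characterization. We
show that no word of odd length of $Z$ straddles a product of two such words
if and only if two conditions hold: the words of odd length come first, and
among them a prefix precedes its extensions (Theorem~\ref{theoremOdd}). If the
first condition holds, the second is also necessary and sufficient for $Z$ to
give a comma-free code in each odd length.

Our second aim is to treat even lengths. For each even $n$ we construct a
Lazard set whose words of length $n$ contain a comma-free code with at least
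$\ell_n(k)-62k^n/n^2$ elements (Theorem~\ref{theoremEven}). It follows that
\[
\Bigl(1-\frac{64}{n}\Bigr)\frac{k^n}{n}\le W_n(k)\le\frac{k^n}{n}
\qquad\text{for all } n\ge1,\ k\ge2 .
\]
The bound of Golomb, Gordon and Welch is thus asymptotically exact in all
lengths. For $k\ge4$ some words must be removed, whatever the Lazard set. The
order $k^n/n^2$ of the loss is optimal among codes which, like ours, have no
overlap of length at least $n/2$. We do not determine $W_n(k)$ exactly for
even $n$.

Section~\ref{sectionLazard} collects what we need about Lazard sets, and
Section~\ref{sectionCodes} relates comma-free codes to overlaps.
Section~\ref{sectionOdd} proves the characterization.
Section~\ref{sectionEven} gives the construction in even length.
Section~\ref{sectionLimits} discusses its sharpness and the questions left
open.

\section{Lazard sets}\label{sectionLazard}

Throughout, $A$ is an alphabet with $k\ge2$ letters. A word is \emph{odd} or
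\emph{even} according to its length. A prefix or suffix of a word is
\emph{proper} if it is not the whole word. The \emph{radix order} compares
words by length and then lexicographically.

\subsection{Definition and standard factorization}

Let $Z\subset A^+$ be totally ordered by $\prec$. Given $N\ge1$, list the words
of $Z$ of length at most $N$ as $z_1\prec\dots\prec z_r$, and put
\begin{equation}\label{eqElimination}
Z_1=A,\qquad Z_{i+1}=(Z_i\setminus z_i)\,z_i^*\quad(1\le i\le r).
\end{equation}
Then $Z$ is a \emph{Lazard set} if, for every $N$, one has $z_i\in Z_i$ for
$1\le i\le r$ and $Z_{r+1}$ has no word of length at most $N$.

We eliminate on the same side as~\cite{Reutenauer}, because this suits Lyndon
words. The Lazard sets of~\cite{PR} are the mirror images of ours. Reversal
preserves comma-freeness, so the choice is immaterial.

The next statement gathers classical results, including Viennot's theorem
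that Lazard sets are the same as Hall sets; see~\cite{Viennot},
\cite[Chapter 4]{Reutenauer} and \cite[Section 8.1]{BPR}.

\begin{proposition}\label{propositionClassical}
Let $Z$ be a Lazard set.
\begin{enumerate}
\item[\rm(a)] Every word can be written uniquely as $h_1\cdots h_q$ with
$q\ge0$, $h_i\in Z$ and $h_1\preceq\dots\preceq h_q$.
\item[\rm(b)] The set $Z$ is a system of representatives of the conjugacy
classes of primitive words.
\item[\rm(c)] Every $x\in Z\setminus A$ has a \emph{standard factorization}
$x=x'x''$ with $x',x''\in Z$. It satisfies $x''\prec x$ and $x''\prec x'$, and
either $x'\in A$ or $(x')''\preceq x''$.
\item[\rm(d)] Let $y,z\in Z$ with $z\prec y$, and assume that $y\in A$ or
$y''\preceq z$. Then $yz\in Z$, with $(yz)'=y$ and $(yz)''=z$.
\end{enumerate}
\end{proposition}

We call the words $h_i$ in (a) the \emph{$Z$-factors} of the word. Under the
hypotheses of (d) we say that $y$ \emph{absorbs} $z$. In that case $yz$ absorbs
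$z$ again, so $yz^j\in Z$ for all $j\ge0$. Every $x\in Z\setminus A$ absorbs
$x''$.

Since $x''\prec x$, the least letter is the least element of $Z$. If $a$ is
this letter and $b$ is another one, then $ba^j\in Z$ for all $j\ge0$, and
$(ba^j)''=a$ for $j\ge1$.

Examples can be produced with the following result, which is the mirror image
of the one in~\cite[Section 2.2]{PR}.

\begin{proposition}\label{propositionExistence}
Let $\prec$ be a total order on $A^+$ such that $z\prec y$ implies
$z\prec yz$. Then exactly one Lazard set is ordered by the restriction
of $\prec$.
\end{proposition}

\subsection{Suffixes and products}

The two lemmas below are standard. We prove them in the form in which they
will be used.

\begin{lemma}\label{lemmaSuffix}
If $x\in Z\setminus A$, every $Z$-factor $h$ of a proper suffix of $x$
satisfies $h\preceq x''$.
\end{lemma}

\begin{proof}
We argue by induction on $|x|$. Let $s$ be a nonempty proper suffix of $x$. The
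case $s=x''$ is clear. If $s$ is a proper suffix of $x''$, its $Z$-factors are
at most $(x'')''\prec x''$. Otherwise $s=tx''$, where $t$ is a nonempty proper
suffix of $x'$. The $Z$-factors of $t$ are at most $(x')''\preceq x''$, so the
$Z$-factors of $s$ are those of $t$ followed by $x''$.
\end{proof}

\begin{lemma}\label{lemmaProducts}
Let $t\in Z$.
\begin{enumerate}
\item[\rm(a)] If $w$ is a product of words of $Z$ greater than $t$, then all
$Z$-factors of $w$ are greater than $t$.
\item[\rm(b)] Every $y\in Z$ with $t\prec y$ is a product of words which
absorb $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use~\eqref{eqElimination} with $N\ge|w|,|t|$, and let $t=z_i$. For every
$j$ we have $Z_j^*=z_j^*Z_{j+1}^*$. In particular $z_j\in Z_{i+1}^*$ for $j>i$,
and therefore
\[
w\in Z_{i+1}^*=z_{i+1}^*\cdots z_r^*Z_{r+1}^* .
\]
The words of $Z_{r+1}$ are longer than $w$, so $w\in z_{i+1}^*\cdots z_r^*$.

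(b) If $y$ does not itself absorb $t$, then $y\notin A$ and
$t\prec y''\prec y'$. Apply induction on the length to $y'$ and $y''$.
\end{proof}

\section{Comma-free codes and overlaps}\label{sectionCodes}

Let $X\subset A^+$. A \emph{straddle} of $X$ is a factorization $x=uv$ of a
word $x\in X$ in which $u$ is a nonempty suffix of a word of $X$ and $v$ is a
nonempty prefix of a word of $X$. In other words, $x$ occurs in a product of
two words of $X$ across their boundary. A set $X\subset A^n$ is a
\emph{comma-free code} if it has no straddle.

An \emph{overlap} of $X$ is a nonempty word which is a proper prefix of some
word of $X$ and a proper suffix of some word of $X$.

\begin{lemma}\label{lemmaOverlap}
A set $X\subset A^+$ has no straddle in each of the following cases.
\begin{enumerate}
\item[\rm(a)] All words of $X$ are odd and $X$ has no even overlap.
\item[\rm(b)] $X\subset A^{2m}$ and $X$ has no overlap of length at least $m$.
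\end{enumerate}
\end{lemma}

\begin{proof}
In a straddle $x=uv$, each of $u$ and $v$ is both a prefix of a word of $X$ and
a suffix of a word of $X$. In case (a), one of them is even. In case (b), one
of them has length between $m$ and $2m-1$. This word is not in $X$, so it is an
overlap of the excluded kind.
\end{proof}

\section{The words of odd length}\label{sectionOdd}

In this section $Z$ is a Lazard set, $a$ is its least letter, and $U$ is the
set of its odd words. We say that $Z$ is
\begin{itemize}
\item \emph{odd-first} if every odd word of $Z$ precedes every even word
of $Z$;
\item \emph{prefix-monotone} if $y\prec x$ whenever $x,y\in U$ and $y$ is a
proper prefix of $x$.
\end{itemize}
Let $M$ be the submonoid of $A^*$ generated by the even words of $Z$. We shall
see that, under these two conditions, $M$ separates the even prefixes of the
words of $U$ from their even suffixes. A separation of this kind also
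underlies the proof of Scholtz's theorem in~\cite[Section 7.3]{BPR}, where the
odd words are ordered by length.

\begin{lemma}\label{lemmaOddFirst}
Assume that $Z$ is odd-first.
\begin{enumerate}
\item[\rm(a)] A word is in $M$ if and only if it has no odd $Z$-factor.
\item[\rm(b)] If $x\in U\setminus A$, then $x''$ is odd and $x'$ is even.
\item[\rm(c)] No nonempty suffix of a word of $U$ is in $M$.
\item[\rm(d)] If $y,z\in U$ and $z\prec y$, then $yz\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The condition is clearly sufficient. Conversely, let $w\in M$ be nonempty,
and apply Lemma~\ref{lemmaProducts}(a) with $t$ the greatest word of $U$ of
length at most $|w|$.

(b) This follows from $x''\prec x$.

(c) A word $x\in U$ is odd, so it is not in $M$. By Lemma~\ref{lemmaSuffix},
the $Z$-factors of a proper suffix of $x$ precede $x$, so they are odd. Now
use (a).

(d) We argue by induction on $|y|$. If $y$ absorbs $z$, then $yz$ is an even
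word of $Z$. Otherwise $y\notin A$ and $z\prec y''$. By (b) and the induction
hypothesis, $y'\in M$ and $y''z\in M$. Hence $yz=y'y''z\in M$.
\end{proof}

\begin{proposition}\label{propositionPrefix}
If $Z$ is odd-first and prefix-monotone, then every even prefix of a word of
$U$ is in $M$.
\end{proposition}

\begin{proof}
Let $V$ be the set of words $x\in Z$ such that $x\in A$ or $x''$ is odd. It
contains $U$ by Lemma~\ref{lemmaOddFirst}(b). We show by induction on $|x|$
that every even prefix $w$ of a word $x\in V$ is in $M$.

This is clear for letters. Let $x\in V\setminus A$. Then $x''\in U\subset V$.
Also $x'\in V$, since $x'$ is a letter or $(x')''\preceq x''$. If $w$ is a
prefix of $x'$, the induction hypothesis applies. So let $w=x'p$, where $p$ is
a nonempty prefix of $x''$.

Suppose first that $x'$ is even. Then $p$ is even, so $p\in M$ by induction,
and $w\in M$.

Suppose next that $x'$ is odd. Then $p$ is odd. Let
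$h_1\preceq\dots\preceq h_q$ be its $Z$-factors. The odd ones come first, and
there is at least one. If $h_1$ and $h_2$ were both odd, then $h_1h_2$ would be
an even prefix of $x''$ lying outside $M$, by Lemma~\ref{lemmaOddFirst}(a).
This would contradict the induction hypothesis. Thus $p=h_1v$ with $h_1\in U$
and $v\in M$. As $h_1$ is a prefix of $x''$, prefix-monotonicity gives
$h_1\preceq x''\prec x'$. By Lemma~\ref{lemmaOddFirst}(d) we have
$x'h_1\in M$, and so $w=x'h_1v\in M$.
\end{proof}

The next two lemmas will show that both conditions are needed.

\begin{lemma}\label{lemmaNotOddFirst}
Assume that $Z$ is not odd-first. Then $U$ has a straddle. If moreover some
word $ba$, with $b\in A\setminus a$, is greater than all words of $U$, then
$Z\cap A^n$ has a straddle for some odd $n$.
\end{lemma}

\begin{proof}
Let $e$ be a shortest even word of $Z$ which precedes some word of $U$. Since
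$e''\prec e$, the word $e''$ is odd. Hence $e(e'')^j\in U$ for every odd $j$.
By Lemma~\ref{lemmaProducts}(b), some word of $U$ is a product of words which
absorb $e$. One of these words is odd; call it $y$. Then $ye\in U$, and the
factorization $y\cdot e$ is a straddle of $U$.

Now assume that $ba$ is greater than all words of $U$. Since $(ba)''=a$, it
absorbs each of them. By induction on $i$, we get $(ba)^iw\in U$ for all
$w\in U$ and $i\ge0$. Choose an odd $j$ with $j|e''|\ge|y|$, and write
$j|e''|=|y|+2i$. The three words
\[
(ba)^{i+|e|/2}y,\qquad e(e'')^j,\qquad (ba)^iye
\]
are in $U$ and have the same length $n=|e|+j|e''|$. The third is the product of
the suffix $(ba)^iy$ of the first and the prefix $e$ of the second.
\end{proof}

\begin{lemma}\label{lemmaNotMonotone}
If $Z$ is odd-first but not prefix-monotone, then $Z\cap A^n$ has a straddle
for some odd $n$.
\end{lemma}

\begin{proof}
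Let $x,y\in U$ be such that $y$ is a proper prefix of $x$ and $x\prec y$. The
sequence $y,y'',(y'')'',\dots$ is decreasing, consists of odd words, and ends
with a letter. Let $t$ be its last term greater than $x$. Then $t$ absorbs $x$.
Moreover $t\preceq y$ and $|t|\le|y|<|x|$. Put $n=|t|+2|x|$.

Fix a letter $b\ne a$. For even $j\ge2$, the word $g_j=ba^{j-1}$ is even and
$g_j''=a$, so it absorbs every word of $U$. The integer $j=2|x|-|y|-|t|$ is
even and positive. Set $s=g_jt$. Then $s\in U$ and $s''=t$, so $s$ absorbs $t$.
The word $st$ is even and $(st)''=t\preceq y$, so $st$ absorbs $y$. Therefore
the three words
\[
g_{|t|+|y|}\,s,\qquad txx,\qquad sty
\]
are in $U$, and each has length $n$. The third is the product of the suffix $s$
of the first and the prefix $ty$ of the second.
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{theoremOdd}
Let $Z$ be a Lazard set with least letter $a$, and let $U$ be the set of its
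odd words. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $Z$ is odd-first and prefix-monotone.
\item[\rm(ii)] $U$ has no even overlap.
\item[\rm(iii)] $U$ has no straddle.
\item[\rm(iv)] $Z\cap A^n$ is comma-free for every odd $n$, and some word $ba$,
with $b\in A\setminus a$, is greater than all words of $U$.
\end{enumerate}
When they hold, $Z\cap A^n$ is a comma-free code with $\ell_n(k)$ elements for
every odd $n$.
\end{theorem}

\begin{proof}
Proposition~\ref{propositionPrefix} and Lemma~\ref{lemmaOddFirst}(c) show that
(i) implies (ii). Lemma~\ref{lemmaOverlap}(a) shows that (ii) implies (iii).

If (iii) holds, then $Z\cap A^n$ is comma-free for every odd $n$, and $Z$ is
odd-first by Lemma~\ref{lemmaNotOddFirst}. This gives (iv). If (iv) holds, then
$Z$ is odd-first by Lemma~\ref{lemmaNotOddFirst} and prefix-monotone by
Lemma~\ref{lemmaNotMonotone}. This gives (i).

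The last assertion follows from Proposition~\ref{propositionClassical}(b).
\end{proof}

The Lazard set of~\cite[Section 7]{PR} is odd-first by construction, and its
odd words form Eastman's codes. Its mirror image therefore satisfies (iv) and
is one of the sets described by the theorem. Many others are obtained as
follows.

\begin{corollary}\label{corollaryOrders}
Take any total order on $A^+$ in which every word is greater than its nonempty
proper prefixes and suffixes. Let $\prec$ agree with it on words of the same
parity and put odd words before even ones. Then $\prec$ defines a Lazard set
$Z$, and $Z\cap A^n$ is a comma-free code with $\ell_n(k)$ elements for every
odd $n$.
\end{corollary}

\begin{proof}
Let $z\prec y$. If $y$ is odd, then $z$ is odd and $yz$ is even. If $y$ is
even, then $z$ is a proper suffix of $yz$ of the same parity. In both cases
$z\prec yz$, so Proposition~\ref{propositionExistence} applies. The resulting
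set satisfies (i).
\end{proof}

Ordering by length gives Scholtz's construction, up to reversal. One may
equally give arbitrary positive weights to the letters and order words by total
weight. The following example shows that putting the odd words first is not
enough by itself.

\begin{example}
Let $A=\{a,b\}$. Begin the order with
$a\prec a^3\prec ba^4\prec b\prec ba^2$. Continue with the other odd words and
then the even words, each in radix order.
Proposition~\ref{propositionExistence} gives an odd-first Lazard set. It is not
prefix-monotone, since $ba^4\prec b$. It contains the words $baaa\cdot baa$,
$b\cdot baaaa\cdot b$ and $baa\cdot b\cdot baa$ of length $7$, and the third
occurs inside the product of the first two:
\[
baaa\,\underline{baa\;bbaa}\,aab .
\]
\end{example}

\section{A Lazard set for each even length}\label{sectionEven}

Fix $n=2m$. A nonempty word is \emph{short} if its length is at most $m$, and
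\emph{long} otherwise. Parity no longer singles out one of the two parts of a
straddle, so we use length instead, through Lemma~\ref{lemmaOverlap}(b). We
locate the start of a codeword by a long Lyndon prefix. The idea of
synchronizing on an extremal position is already present in the code of length
three of~\cite{GGW}.

Order $A$, and let $<$ be the lexicographic order. A \emph{Lyndon word} is a
nonempty word smaller than all its nonempty proper suffixes. There are
$\ell_j(k)$ Lyndon words of length $j$. We use the following classical facts;
see \cite[Chapter 5]{Lothaire}, \cite[Chapter 5]{Reutenauer} and~\cite{Duval}.
\begin{enumerate}
\item[(L1)] If $y<z$ are Lyndon words, then $yz$ is a Lyndon word.
\item[(L2)] The Lyndon words, taken in decreasing lexicographic order, form a
Lazard set.
\item[(L3)] If $w=h_1\cdots h_q$ with Lyndon words $h_1\ge\dots\ge h_q$, then
$h_1$ is the longest Lyndon prefix of $w$.
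\item[(L4)] If $p$ is a nonempty prefix of a Lyndon word and $h$ is the longest
Lyndon prefix of $p$, then $p$ is a prefix of $h^\omega=hhh\cdots$.
\end{enumerate}

Let $z_1>\dots>z_r$ be the short Lyndon words, and define
$Z_1,\dots,Z_{r+1}$ by~\eqref{eqElimination}. By (L2), all words of $Z_{r+1}$
are long. For $i>r$, let $z_i$ be the first word of $Z_i$ in radix order and
put $Z_{i+1}=(Z_i\setminus z_i)z_i^*$. We set
\[
Z=\{z_1,z_2,\dots\},\qquad z_1\prec z_2\prec\cdots .
\]

This is a Lazard set. For $N\le m$ the defining condition is (L2). For $N>m$,
observe that each step $i>r$ removes a shortest word and creates only longer
ones. Hence the $z_i$ are distinct, those of length at most $N$ form an initial
segment $z_1,\dots,z_s$, and $Z_{s+1}$ has no word of length at most $N$.

In this Lazard set, the short words are Lyndon words and they precede all the
long words.

\begin{lemma}\label{lemmaLong}
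Every $x\in Z\cap A^n$ has a long Lyndon prefix, and no proper suffix of $x$
has one.
\end{lemma}

\begin{proof}
The sequence $x,x',(x')',\dots$ consists of prefixes of $x$ and ends with a
letter. Let $y$ be its last long term. Then $y'$ is short. Since
$y''\prec y'$, the word $y''$ is short too, and $y'<y''$. By (L1), $y=y'y''$ is
a Lyndon word.

Next, $|x'|+|x''|=2m$, so one of $x',x''$ is short. Since $x''\prec x'$, the
word $x''$ is short. By Lemma~\ref{lemmaSuffix}, the $Z$-factors of a nonempty
proper suffix $s$ of $x$ are short. They are thus Lyndon words, in
lexicographically nonincreasing order. By (L3), the longest Lyndon prefix of
$s$ is short.
\end{proof}

Let $Q$ be the set of prefixes of the infinite words $h^\omega$, where $h$ runs
over the short Lyndon words. Define
\[
X=\{x\in Z\cap A^n\mid \text{no proper suffix of $x$ of length at least $m$
is in } Q\}.
\]

\begin{proposition}\label{propositionNoOverlap}
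The set $X$ has no overlap of length at least $m$. In particular, it is a
comma-free code.
\end{proposition}

\begin{proof}
Suppose that a word $p$ with $|p|\ge m$ is a proper prefix of $x\in X$ and a
proper suffix of $w\in X$. By Lemma~\ref{lemmaLong} applied to $w$, the longest
Lyndon prefix $h$ of $p$ is short. By the same lemma, $x$ has a long Lyndon
prefix $y$. This word cannot be a prefix of $p$, so $p$ is a prefix of $y$. By
(L4), $p$ is a prefix of $h^\omega$. Thus $p\in Q$, which contradicts $w\in X$.
The second assertion is Lemma~\ref{lemmaOverlap}(b).
\end{proof}

\begin{example}
Let $A=\{a,b\}$ with $a<b$, and let $n=6$. The short words of $Z$ are
$b\prec abb\prec ab\prec aab\prec a$. The nine words of $Z\cap A^6$ are
\begin{gather*}
aabbaa,\quad abbbaa,\quad abbbab,\quad abbbba,\\
a\underline{aabaa},\quad a\underline{ababa},\quad a\underline{abbab},\quad
ab\underline{abba},\quad a\underline{bbbbb}.
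\end{gather*}
The underlined suffixes are in $Q$, and $X$ consists of the first four words.
The proportion removed becomes small only when $n$ is large.
\end{example}

It remains to count the words removed. Put
$\lambda_j=\ell_1(k)+\dots+\ell_j(k)$.

\begin{lemma}\label{lemmaCount}
The number of words of $Z\cap A^n$ which are not in $X$ is at most
\[
R=\binom{\lambda_m}{2}+\lambda_m(\lambda_1+\dots+\lambda_{m-1}).
\]
\end{lemma}

\begin{proof}
Such a word can be written $x=ts$ with $s\in Q$ and $1\le|t|\le m$. Fix
$j=|t|$. The set $Q$ has at most $\lambda_m$ words of any given length, so
there are at most $\lambda_m$ choices for $s$.

The word $t$ is a proper prefix of a long Lyndon prefix $y$ of $x$. By (L4), it
is a prefix of $h^\omega$ for some Lyndon word $h$ with $|h|\le j$. So there
are at most $\lambda_j$ choices for $t$. This accounts for the terms with
$j<m$.

For $j=m$, both $t$ and $s$ are in $Q\cap A^m$. Write $y=ts_1$, where $s_1$ is
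a nonempty prefix of $s$. We have $y<s_1$ and $|s_1|\le m<|y|$. Hence $y$ and
$s_1$ first differ within the first $|s_1|$ positions, and $y$ has the smaller
letter there. Thus $t<s$, which leaves at most $\binom{\lambda_m}{2}$ pairs.
\end{proof}

\begin{theorem}\label{theoremEven}
For every even $n\ge2$ and every alphabet with $k\ge2$ letters, there exist a
Lazard set $Z$ and a comma-free code $X\subset Z\cap A^n$, with no overlap of
length at least $n/2$, such that
\[
\Card(X)\ge\ell_n(k)-62\,\frac{k^n}{n^2}.
\]
\end{theorem}

\begin{proof}
The set $Z\cap A^n$ has $\ell_n(k)$ elements. By
Proposition~\ref{propositionNoOverlap} and Lemma~\ref{lemmaCount}, it suffices
to bound $R$.

Put $\sigma_j=\sum_{i=1}^jk^i/i$ and $c_j=j\sigma_j/k^j$. Then $c_1=1$ and
\[
c_{j+1}=1+\frac{j+1}{jk}\,c_j\le1+\frac{j+1}{2j}\,c_j .
\]
So $c_2\le2$, $c_3\le5/2$ and $c_4\le8/3$. For $j\ge4$, the inequality
$c_j\le8/3$ implies $c_{j+1}\le1+\frac58\cdot\frac83=\frac83$. Since
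$\ell_i(k)\le k^i/i$, we obtain
\[
\lambda_j\le\sigma_j\le\frac83\cdot\frac{k^j}{j}\qquad(j\ge1).
\]
Consequently
\begin{align*}
R&\le\lambda_m\Bigl(\frac{\lambda_m}{2}+\sum_{j<m}\lambda_j\Bigr)
\le\frac83\,\frac{k^m}{m}\cdot\frac83\Bigl(\sigma_m-\frac{k^m}{2m}\Bigr)\\
&\le\frac{64}{9}\cdot\frac{13}{6}\cdot\frac{k^{2m}}{m^2}
=\frac{1664}{27}\cdot\frac{k^n}{n^2}<62\,\frac{k^n}{n^2}.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{corollaryAsymptotic}
For all $n\ge1$ and $k\ge2$,
\[
\Bigl(1-\frac{64}{n}\Bigr)\frac{k^n}{n}\le W_n(k)\le\frac{k^n}{n}.
\]
Moreover, for every fixed even $n$,
\[
\liminf_{k\to\infty}\frac{W_n(k)}{k^n}\ge\Bigl(1-\frac2n\Bigr)\frac1n .
\]
\end{corollary}

\begin{proof}
The upper bound is that of~\cite{GGW}. For the lower bound we may assume
$n>64$. At most $\sum_{1\le d\le n/2}k^d\le2k^{n/2}$ words of length $n$ are
not primitive, and $k^{n/2}\ge n$. Hence $\ell_n(k)\ge k^n/n-2k^n/n^2$. Now
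apply Theorem~\ref{theoremEven} if $n$ is even, and Eastman's theorem (or
Corollary~\ref{corollaryOrders}) if $n$ is odd.

For fixed $n=2m$ and $k\to\infty$, we have $\ell_n(k)\sim k^n/n$ and
$\lambda_j\sim k^j/j$. Thus $R\sim k^{2m}/(2m^2)=2k^n/n^2$, and the second
assertion follows from Lemma~\ref{lemmaCount}.
\end{proof}

\section{Sharpness and open questions}\label{sectionLimits}

We first show that the removal of words in Theorem~\ref{theoremEven} cannot be
avoided by a better choice of $Z$, at least for $k\ge4$.

\begin{proposition}\label{propositionImpossible}
If $n$ is even and $k\ge4$, there is no Lazard set $Z$ such that $Z\cap A^n$ is
comma-free.
\end{proposition}

\begin{proof}
Let $n=2m$ and let $a$ be the least letter of $Z$. Choose three words
$p\prec q\prec r$ of the form $ba^{m-1}$ with $b\in A\setminus a$. Then $q$
absorbs $p$ and $r$ absorbs $q$. So $rq$, $pa^m$ and $qp$ are in $Z\cap A^n$,
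and $q\cdot p$ is a straddle.
\end{proof}

Next we consider the size of the loss. Blackburn, Esfahani, Kreher and
Stinson~\cite[Theorem 1]{BEKS} proved that a subset of $A^n$ with no overlap of
length at least $t$ has at most $k^n/(2n-2t+1)$ elements. For $t=n/2$ this
bound is
\[
\frac{k^n}{n+1}=\frac{k^n}{n}-\frac{k^n}{n(n+1)} .
\]
Together with Theorem~\ref{theoremEven}, it shows that the largest such set has
$k^n/n-\Theta(k^n/n^2)$ elements as $n\to\infty$ through even values, uniformly
in $k$.

Their bound is in fact asymptotically attained for all $t\ge n/2$, as soon as
$m=n-t$ tends to infinity. Indeed, let $X\subset A^{2m}$ be the code of
Theorem~\ref{theoremEven}. An overlap of $XA^{n-2m}$ of length $n-d\ge t$ would
give an overlap of $X$ of length $2m-d\ge m$. So $XA^{n-2m}$ has no such
overlap, and it has $(1-O(1/m))\,k^n/(2m)$ elements.

Two questions remain open here. The first is the exact value of $W_n(k)$ for
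even $n$. We do not know whether comma-free codes with long overlaps can make
the loss $o(k^n/n^2)$, nor whether $W_n(k)=\ell_n(k)$ holds for infinitely many
even $n$ when $k\ge2$ is fixed. The second is whether the assumption on $ba$
can be dropped from condition (iv) of Theorem~\ref{theoremOdd}. Equivalently,
is every Lazard set which is comma-free in each odd length necessarily
odd-first?

\end{document}
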